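\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\title{Short proofs for random and deterministic exponents\\
in a family of twist maps of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Cset}{\mathbf{C}}
\newcommand{\Ex}{\mathbf{E}}
\newenvironment{pf}[1][Proof]
{\par\medskip\noindent{\bf #1.}\ }{\ {\bf QED}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Ledrappier, Shub, Sim\'o and Wilkinson studied the Lyapunov exponents of
the maps $g\circ f_\eps$, where $f_\eps$ is a twist of the $2$-sphere of
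strength $\eps$ and $g$ ranges over $SO(3)$. They proved that, when noise
of size $\delta$ is added to each map, the average over $g$ of the
stationary measures on the projective bundle is within
$C\delta^{-11}\eps^{-1/2}$ of Liouville measure. Consequently the mean of
the noisy exponents is asymptotic, as $\eps\to\infty$, to the random
exponent of the whole family. We give a short proof of this theorem, with
the better bound $C\delta^{-2}\eps^{-1}$. The argument applies to every
area-preserving diffeomorphism of the sphere.

For small $\eps$ and no noise, the same authors showed that the mean
exponent is $O(\eps^3)$. In a separate section we prove directly, without
KAM theory, that every member of the family has average exponent at most
$C\exp(-c/\sqrt\eps)$.
\end{abstract}

\section{Introduction}\label{S=intro}

The Lyapunov exponents of a single area-preserving map are hard to
estimate, since a vector that has been stretched for a long time may be
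turned into a contracting direction. If the map is followed at each step
by a fresh random rotation, the past is forgotten and the exponent becomes
an explicit integral. Ledrappier, Shub, Sim\'o and Wilkinson \cite{LSSW}
investigated how much this integral says about the individual maps. In
this paper we give simpler proofs of their estimates. We begin with the
setting.

Let $S^2\subset\Rset^3$ be the unit sphere, $\mu$ its normalized area, and
$dg$ the Haar probability measure on $SO(3)$. If $h_1,h_2,\ldots$ are
independent $\mu$-preserving diffeomorphisms with a common compactly
supported law, and $h^{(n)}=h_n\circ\cdots\circ h_1$, the {\em exponent}
of the process is
\begin{equation}\label{e=exponent}
\lim_{n\to\infty}\frac1n\,\Ex\int_{S^2}\log\|T_ph^{(n)}\|\dd\mu(p).
\end{equation}
By the subadditive ergodic theorem, this is the mean of the largest
pointwise Lyapunov exponent. When every $h_i$ is the same map $h$, we
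write it as $\lambda(h)$.

For $\eps>0$, let $f_\eps$ be the twist map that rotates the circle of
height $z$ about the vertical axis by the angle $\pi\eps(1+z)$. Let
$U_\delta\subset SO(3)$ be the set of rotations by an angle less than
$\delta$. Three quantities are attached to the family $SO(3)f_\eps$:
\begin{itemize}
\item the {\em average exponent} $\Lambda(\eps)=\int\lambda(gf_\eps)\dd g$;
\item the {\em random exponent} $R(\eps)$, which is (\ref{e=exponent}) for
$h_i=g_if_\eps$, with $g_i$ Haar distributed;
\item the {\em diffused exponent} $R(\eps,\delta)$, which is the average
over $g$ of (\ref{e=exponent}) for $h_i=u_igf_\eps$, with $u_i$ uniformly
distributed in $U_\delta$.
\end{itemize}
The following is a special case of a question of Burns, Pugh, Shub and
Wilkinson \cite{BPSW}. Its analogue for unitarily invariant families of
matrices has a positive answer, due to Dedieu and Shub \cite{DeSh}.

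\begin{quest}\label{Q=main}
Is $\Lambda(\eps)$ bounded below by a fixed positive multiple of $R(\eps)$?
\end{quest}

The main positive result of \cite{LSSW} is that a version of this holds for
large $\eps$ once noise is present. The exponents $R(\eps)$ and
$R(\eps,\delta)$ are integrals of one function on the projective bundle
$PS^2$, against Liouville measure $m$ and an averaged stationary measure
$m_{\eps,\delta}=\varphi_{\eps,\delta}\,m$, respectively. Theorem~8.1 of
\cite{LSSW} states that, for all $\eps,\delta>0$,
\begin{equation}\label{e=old}
\|\varphi_{\eps,\delta}-1\|_1<C\delta^{-11}\eps^{-1/2}.
\end{equation}
The proof given there, which is the only one we know of, compares the
transfer operator with an operator averaged along fibers. It requires a
transversality estimate between geodesic spheres and the horizontal bundle
of the twist, a division into good and bad sets, and a H\"older estimate,
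uniform in $\eps$, which bounds the stationary densities by
$C\delta^{-8}$.

In Section~\ref{S=large} we prove a stronger inequality
(Theorem~\ref{t=large}) with none of these steps. We use two facts about
the noise, each proved in a few lines. It bounds the stationary densities
by $C/\delta$ (Lemma~\ref{l=density}), and it makes two lines at angle $a$
indistinguishable up to an error $Ca/\delta$ (Lemma~\ref{l=noise}). The
definitions and the first fact are in Section~\ref{S=background}.

The other estimate in \cite{LSSW} on this family is that
$\Lambda(\eps)<A\eps^3$ for small $\eps$ \cite[Corollary~7.7]{LSSW}, which
answers Question~\ref{Q=main} negatively. It is obtained from a suspension,
Neishtadt's averaging theorem and Moser's twist theorem, after some
rotations have been discarded. In Section~\ref{S=small}, which is not
needed for Section~\ref{S=large}, we prove an exponentially small bound
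for all rotations (Theorem~\ref{t=small}) without these tools. No result
of \cite{LSSW} is used in either proof.

\section{Background on stationary measures and exponents}
\label{S=background}

Throughout, $C$ and $c$ denote positive absolute constants, which may
change from line to line. Let $\pr:PS^2\to S^2$ be the bundle of tangent
lines, and let $m$ be its $SO(3)$-invariant probability measure. A measure
on $PS^2$ {\em covers} $\mu$ if $\pr$ sends it to $\mu$. We write
$\|\cdot\|_1$ for the total variation of a signed measure; for a measure
with a density, this is the $L^1(m)$ norm of the density. A diffeomorphism
$f$ induces a map $f_\sharp$ of $PS^2$, and $\|Tf\,v\|$ is the factor by
which it stretches the line $v$. For rotations we omit the $\sharp$.

The angle of rotation defines a bi-invariant metric on $SO(3)$, in which
$U_\delta$ is the $\delta$-ball about the identity. (The metric in
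\cite{LSSW} is a constant multiple of this one, which affects only the
constants.) Since $U_\pi$ has full measure, we assume $\delta\le\pi$. The
angle of a Haar distributed rotation has density $(1-\cos\theta)/\pi$ on
$[0,\pi]$, so the measure $V(\delta)$ of $U_\delta$ satisfies
\begin{equation}\label{e=volume}
V(\delta)\ge c\delta^3,\qquad V'(\delta)\le\delta^2 .
\end{equation}
For $v\in PS^2$, let $N_v$ be the law of $uv$, where $u$ is uniform in
$U_\delta$. The action of $SO(3)$ on $PS^2$ is transitive, so $gv$ has law
$m$ when $g$ is Haar distributed. Hence
\begin{equation}\label{e=haar}
\int N_{gv}\dd g=m\qquad\hbox{for every }v\in PS^2 .
\end{equation}

Now fix a $\mu$-preserving diffeomorphism $f$. Let $\{m_g\}$ be any
measurable family of probability measures on $PS^2$, defined for almost
every $g$, such that $m_g$ covers $\mu$ and is {\em stationary} for the
process $h_i=u_igf$. The latter means that
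\begin{equation}\label{e=stationary}
m_g=\int N_{gf_\sharp v}\dd m_g(v).
\end{equation}
Such families exist. Indeed, the Markov chain
$(g,v)\mapsto(g,ugf_\sharp v)$ acts continuously on the compact convex set
of probability measures on $SO(3)\times PS^2$ that project to
$dg\times\mu$, and we may disintegrate a fixed point. Put
$$m_\delta=\int m_g\dd g,$$
and write $m_{\eps,\delta}$ for $m_\delta$ when $f=f_\eps$. Our estimates
hold for every such family, and in particular for the one used in
\cite{LSSW}, so uniqueness plays no role. If $\delta=\pi$, then $N_v=m$
for all $v$, and so $m_g=m_\delta=m$.

\begin{lemma}\label{l=density}
$m_g\le C\delta^{-1}m$.
\end{lemma}

\begin{pf}
Let $D(p)\subset S^2$ be the disc of radius $\delta$ about $p$; its
measure is at most $\delta^2$. If $v$ lies over $p$ and $u\in U_\delta$,
then $uv$ lies over $D(p)$. So for every Borel set $A\subset PS^2$,
$$V(\delta)N_v(A)\le
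\hbox{Haar}\{u\in SO(3)\mid uv\in A\cap\pr^{-1}D(p)\}
=m(A\cap\pr^{-1}D(p)).$$
The image of $m_g$ under $gf_\sharp$ covers $\mu$. Thus
(\ref{e=stationary}) and Fubini's theorem give
$$V(\delta)\,m_g(A)\le\int m(A\cap\pr^{-1}D(p))\dd\mu(p)
\le\delta^2m(A),$$
and we apply (\ref{e=volume}).
\end{pf}

In particular, $m_{\eps,\delta}$ has a density $\varphi_{\eps,\delta}$. The
next lemma is the usual integral formula for the exponents. It is needed
only for the corollaries, and we include the proof for completeness.

\begin{lemma}\label{l=formula}
$\displaystyle R(\eps,\delta)=\int\log\|Tf_\eps v\|\dd m_{\eps,\delta}(v)$
\ and \ $\displaystyle R(\eps)=\int\log\|Tf_\eps v\|\dd m(v)$.
\end{lemma}

\begin{pf}
Let $h_i=u_igf_\eps$. By stationarity and the chain rule,
$$\Ex\int\log\|Th^{(n)}v\|\dd m_g(v)=n\int\log\|Tf_\eps v\|\dd m_g(v).$$
If $v$ makes an angle $\theta$ with a most expanded line of a linear map
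$L$, then $\|L\|\cos\theta\le\|Lv\|\le\|L\|$. Since $\log\cos\theta$ is
integrable, Lemma~\ref{l=density} shows that the left side differs from
$\Ex\int\log\|T_ph^{(n)}\|\dd\mu$ by at most $C/\delta$. Divide by $n$, let
$n\to\infty$, and integrate in $g$. The second formula is the case
$\delta=\pi$.
\end{pf}

Finally, at a point of height $z$, in the orthonormal frame pointing east
and north,
\begin{equation}\label{e=shear}
T_pf_\eps=\begin{pmatrix}1&\pi\eps(1-z^2)\\0&1\end{pmatrix}.
\end{equation}
Under $\mu$, the height $z$ is uniformly distributed in $[-1,1]$.

\section{The case of large $\eps$}\label{S=large}

A strong twist sends most lines in a fiber close to a single line. If it
sent all of them exactly there, the image of $m_g$ would not depend on $g$,
and averaging over rotations would give $m$. This observation comes from
\cite[Section~8]{LSSW}. To turn it into a proof, we move each line to the
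preferred line in its fiber and bound the cost of the move.

\begin{theorem}\label{t=large}
There is a constant $C$ such that, for all $\eps,\delta>0$,
$$\|\varphi_{\eps,\delta}-1\|_1\le C\delta^{-2}\eps^{-1}.$$
\end{theorem}

This contains (\ref{e=old}) for all values of the parameters. The left
side vanishes for $\delta\ge\pi$ and never exceeds $2$. For $\delta<\pi$,
the geometric mean of the two bounds is
$\sqrt{2C}\,\delta^{-1}\eps^{-1/2}<
\pi^{10}\sqrt{2C}\,\delta^{-11}\eps^{-1/2}$.

\begin{cor}\label{c=large}
For all $\eps,\delta>0$,
$$|R(\eps,\delta)-R(\eps)|\le C\delta^{-2}\eps^{-1}\log(1+\pi\eps).$$
In particular, the difference tends to $0$ as $\eps\to\infty$, uniformly in
$\delta\ge\eps^{-1/3}$.
\end{cor}

Bounding a stationary density by means of the noise is a standard device.
It is used by Lian and Stenlund \cite{LiSt} for circle maps, and on
projective and Grassmann bundles by Blumenthal, Xue and Young \cite{BXY}
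and Blumenthal, Xue and Yang \cite{BXYa}. These papers estimate exponents
from below, and do not compare the stationary measures with Liouville
measure.

\begin{pf}[Proof of Corollary~\ref{c=large}]
By (\ref{e=shear}), $\bigl|\log\|Tf_\eps v\|\bigr|\le\log(1+\pi\eps)$. Now
combine Lemma~\ref{l=formula} and Theorem~\ref{t=large}.
\end{pf}

The theorem is a special case of the following estimate.

\begin{prop}\label{p=general}
For every $\mu$-preserving diffeomorphism $f$ of $S^2$,
$$\|m_\delta-m\|_1\le C\delta^{-2}\int\|T_pf\|^{-3/2}\dd\mu(p).$$
\end{prop}

\begin{pf}[Proof of Theorem~\ref{t=large}]
The variable $y=1-|z|$ is uniform in $[0,1]$, and (\ref{e=shear}) gives
$\|T_pf_\eps\|^2\ge1+\eps^2y^2$. Hence
$$\int\|T_pf_\eps\|^{-3/2}\dd\mu(p)\le
\frac1\eps\int_0^\infty(1+t^2)^{-3/4}\dd t\le\frac C\eps ,$$
and Proposition~\ref{p=general} applies.
\end{pf}

To prove the proposition we need the second property of the noise.

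\begin{lemma}\label{l=noise}
If two lines $v,v'$ in the same fiber make an angle $a$, then
$\|N_v-N_{v'}\|_1\le Ca/\delta$.
\end{lemma}

\begin{pf}
Write $v'=rv$, where $r$ is a rotation of angle $a$ about the base point.
Then $N_v$ and $N_{v'}$ are the images under $u\mapsto uv$ of normalized
Haar measure on the balls $U_\delta$ and $U_\delta r$. Both balls contain
$U_{\delta-a}$ (which is empty if $a\ge\delta$). By (\ref{e=volume}), each
has measure at most $a\delta^2$ outside this common part. So
$\|N_v-N_{v'}\|_1\le2a\delta^2/V(\delta)\le Ca/\delta$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{p=general}]
Choose measurably a line $e(p)$ that is most expanded by $T_pf$. For $v$
over $p$, let $H(v)=f_\sharp e(p)$, and let $a(v)$ be the angle between
$f_\sharp v$ and $H(v)$. We have
$$m_\delta=\iint N_{gf_\sharp v}\dd m_g(v)\dd g,\qquad
m=\iint N_{gH(v)}\dd m_g(v)\dd g .$$
The first identity is (\ref{e=stationary}). In the second, $H(v)$ depends
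only on the base point, so $dm_g$ may be replaced by $d\mu$; we then
integrate first in $g$, using (\ref{e=haar}). Subtracting, and applying
Lemma~\ref{l=noise} and then Lemma~\ref{l=density}, we get
$$\|m_\delta-m\|_1\le\frac C\delta\iint a(v)\dd m_g(v)\dd g
\le\frac C{\delta^2}\int a(v)\dd m(v).$$
The singular values of $T_pf$ are $\sigma=\|T_pf\|$ and $\sigma^{-1}$. If
$\theta\in[0,\pi/2]$ is the angle between $v$ and $e(p)$, then
$$a(v)=\arctan(\sigma^{-2}\tan\theta)\le2\sigma^{-3/2}(\tan\theta)^{3/4},$$
because $\arctan t\le\min(t,\pi/2)\le2t^{3/4}$. Under $m$, the angle
$\theta$ is uniform in each fiber, and $(\tan\theta)^{3/4}$ is integrable.
This proves the proposition, and with it Theorem~\ref{t=large}.
\end{pf}

\section{The case of small $\eps$}\label{S=small}

When $\eps$ is small, some power of $gf_\eps$ is close to the identity.
Such a map almost preserves a vector field, and we show that this alone
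forces its exponent to be small.

\begin{theorem}\label{t=small}
There are $C,c>0$ such that, for all $g\in SO(3)$ and $0<\eps\le1$,
$$\lambda(gf_\eps)\le C\exp(-c/\sqrt\eps).$$
\end{theorem}

\begin{cor}\label{c=small}
As $\eps\to0$, we have $\Lambda(\eps)=O(\eps^n)$ for every $n$, and
$\Lambda(\eps)/R(\eps)\to0$.
\end{cor}

The passage to a power is taken from \cite[Section~7.2]{LSSW}. That an
analytic map near the identity is exponentially close to a flow is a
theorem of Neishtadt \cite{N}. The vector field we use is the interpolating
field of Gelfreich and Vieiro \cite{GV1,GV2}. We need an error estimate
relative to the size of the field at each point, and we prove it below.

\begin{pf}[Proof of Corollary~\ref{c=small}]
The first claim follows by integrating in $g$. For $L\in SL(2,\Rset)$, the
mean of $\log\|Lv\|$ over unit vectors is
$\log\frac12(\|L\|+\|L\|^{-1})$ \cite{AvBo}. For a shear with off-diagonal
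entry $b$, this equals $\frac12\log(1+b^2/4)$. So Lemma~\ref{l=formula}
and (\ref{e=shear}) give $R(\eps)\ge c\eps^2$ for $\eps\le1$.
\end{pf}

Let $B_r$ be the closed Hermitian ball of radius $r$ about $0$ in
$\Cset^3$, and let $|\Phi|_r=\sup_{B_r}|\Phi|$. In the next two
propositions, $F:\Cset^3\to\Cset^3$ is an entire map that restricts to an
area- and orientation-preserving diffeomorphism of $S^2$, and
$$|F-\id|_2\le\eta,$$
where $\eta>0$ is smaller than a suitable absolute constant. By Cauchy's
estimates, the first and second derivatives of $F$ on $B_1$ are bounded by
$C$. We put $w(p)=|F(p)-p|$ for $p\in S^2$.

\begin{prop}\label{p=field}
There is a continuous tangent vector field $Y$ on $S^2$ such that
$$w/2\le|Y|\le2w,\qquad |TF\,Y-Y\circ F|\le Ce^{-c/\eta}\,|Y|.$$
\end{prop}

\begin{prop}\label{p=exponent}
If $\kappa>0$ and a continuous tangent vector field $Y$ satisfies
$w/2\le|Y|\le2w$ and $|TF\,Y-Y\circ F|\le\kappa^6|Y|$, then
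$\lambda(F)\le C\kappa$.
\end{prop}

\begin{pf}[Proof of Theorem~\ref{t=small}]
We may assume that $\eps$ is small. The formula for $f_\eps$ defines an
entire map of $\Cset^3$, with $|f_\eps-\id|_3\le K\eps$ for an absolute
constant $K$. Let $Q=\lceil\eps^{-1/2}\rceil$. By Dirichlet's theorem,
there is a $q$ with $1\le q\le Q$ such that $g^q$ is a rotation of angle at
most $2\pi/Q$. Since $g$ is unitary and $KQ\eps\le1$, induction on $n$
shows that $|(gf_\eps)^n-g^n|_2\le Kn\eps$ for $n\le Q$. So
$F=(gf_\eps)^q$ satisfies
$$|F-\id|_2\le KQ\eps+4\pi/Q\le C\sqrt\eps .$$
The two propositions, with $\eta=C\sqrt\eps$, now bound
$\lambda(F)=q\lambda(gf_\eps)$ as required.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{p=field}]
Let $k=\lfloor1/(100\eta)\rfloor$, so that $1/200\le k\eta\le1/100$. Fix
$p\in S^2$ and write $w=w(p)\le\eta$. For an entire, vector-valued map
$\Phi$ on $\Cset^3$, put $\Delta\Phi=\Phi\circ F-\Phi$.

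\medskip\noindent{\bf Step 1: Differences.}
By the Schwarz lemma, if $|\Phi|\le M$ on the ball of radius $\rho$ about
$\zeta$, then on that ball
\begin{equation}\label{e=schwarz}
|\Phi(\zeta')-\Phi(\zeta)|\le2M|\zeta'-\zeta|/\rho .
\end{equation}
For $1\le j\le k$ and $r\le2$, it follows that
$|\Delta\Phi(\zeta)|\le2j|\Phi|_r|F(\zeta)-\zeta|$ on $B_{r-1/j}$. Apply
this $j$ times, passing from $B_2$ to $B_1$, and the last time only at
$\zeta=p$. We obtain
\begin{equation}\label{e=differences}
|\Delta^j\Phi(p)|\le(2j\eta)^j\,\frac w\eta\,|\Phi|_2 .
\end{equation}

\medskip\noindent{\bf Step 2: Interpolation.}
Newton's polynomial $P_\Phi(t)=\sum_{j=0}^k\binom tj\Delta^j\Phi(p)$ takes
the value $\Phi(F^np)$ at $t=n$, for $n=0,\ldots,k$. For complex $t$ with
$|t|\le2k$ we have $|\binom tj|\le(3ek/j)^j$. Since $6ek\eta<1/6$,
(\ref{e=differences}) gives
$$|P_\Phi(t)-\Phi(p)|\le\frac w{5\eta}|\Phi|_2 .$$
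In particular, $\gamma=P_{\id}$ satisfies $|\gamma(t)-p|\le2w/(5\eta)<1$.
Together with (\ref{e=schwarz}) for $\rho=1$, these bounds give
$$|\Phi\circ\gamma-P_\Phi|\le\frac w\eta|\Phi|_2
\qquad\hbox{for }|t|\le2k.$$
The function $\Phi\circ\gamma-P_\Phi$ vanishes at $0,1,\ldots,k$. Divide it
by $t(t-1)\cdots(t-k)$. This product has derivative $\pm k!$ at $0$, and
modulus at least $k\,k!\binom{2k}k\ge k\,k!\,2^k$ on $|t|=2k$. The maximum
principle yields
\begin{equation}\label{e=chain}
|D\Phi(p)\gamma'(0)-P_\Phi'(0)|\le200\cdot2^{-k}\,w\,|\Phi|_2 .
\end{equation}

\medskip\noindent{\bf Step 3: The vector field.}
Define
$$X(p)=\gamma'(0)=\sum_{j=1}^k\frac{(-1)^{j-1}}j\,\Delta^j\id(p)
\in\Rset^3 .$$
The first term is $F(p)-p$. By (\ref{e=differences}), the others have total
length at most $4w\sum_{j\ge2}50^{1-j}<w/10$. We apply (\ref{e=chain})
twice. For $\Phi=F$ we have $P_\Phi'(0)=X(Fp)$, and for
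$\Phi(\zeta)=\zeta_1^2+\zeta_2^2+\zeta_3^2$ we have $P_\Phi\equiv1$.
Therefore
$$|DF(p)X(p)-X(Fp)|\le C2^{-k}w(p),\qquad|p\cdot X(p)|\le C2^{-k}w(p).$$
Since $DF$ is bounded on $B_1$, we also have $w(Fp)\le Cw(p)$. Hence the
tangential part $Y(p)=X(p)-(p\cdot X(p))\,p$ has the required properties.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{p=exponent}]
We may assume that $\kappa$ is small. On the invariant set where $w>0$,
complete $e_1=Y/|Y|$ to a positive orthonormal frame $(e_1,e_2)$, and put
$r=|Y\circ F|/|Y|$. Then $TF\,e_1=r\,(e_1\circ F)+O(\kappa^6)$. Since $TF$
is bounded and has determinant $1$, both $r$ and $r^{-1}$ are at most
$\|TF\|+O(\kappa^6)$, and the matrix of $TF$ in these frames is
$$\begin{pmatrix}r+O(\kappa^6)&O(1)\\
O(\kappa^6)&r^{-1}+O(\kappa^6)\end{pmatrix}.$$

Let $s=\max(|Y|,\kappa^2)\in[\kappa^2,1]$ and $s'=s\circ F$. The ratio
$s'/s$ lies between $1$ and $r$, and hence so does $t=rs/s'$. In the frame
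$(se_1,\kappa^5s^{-1}e_2)$, the matrix of $TF$ becomes
$$M=\begin{pmatrix}t+O(\kappa^6)&O(\kappa^5/(ss'))\\
O(\kappa ss')&t^{-1}+O(\kappa^6)\end{pmatrix}
=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}+O(\kappa).$$
Wherever $|Y|$ and $|Y\circ F|$ are both at least $\kappa^2$, we have
$t=1$. As $r$ is bounded below, this is the case outside the set
$E=\{w\le\tau\}$, where $\tau=C\kappa^2$. Thus
$$\log\|M\|\le C\kappa+1_E\log\|TF\|.$$
The same holds at the fixed points of $F$, if we use orthonormal frames
there. For fixed $\kappa$, the change of frame and its inverse are bounded,
so they do not alter the exponent. Consequently
$$\lambda(F)\le\int\log\|M\|\dd\mu\le C\kappa+\int_E\log\|TF\|\dd\mu .$$

To estimate the last integral, let $\xi_1,\xi_2,\xi_3$ be the components of
$F-\id$, viewed as functions on $S^2$. Then
$\log\|TF\|\le\|TF\|-1\le\sum_i|\nabla\xi_i|$. We have $|\xi_i|\le\tau$ on
$E$, so integration by parts on $S^2$ gives
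$$\int_E|\nabla\xi_i|^2\dd\mu
\le2\int\frac{|\nabla\xi_i|^2}{1+\xi_i^2/\tau^2}\dd\mu
=-2\tau\int\arctan(\xi_i/\tau)\,\mathrm{div}\,\nabla\xi_i\dd\mu\le C\tau .$$
By the Cauchy--Schwarz inequality,
$\int_E\log\|TF\|\dd\mu\le C\sqrt\tau\le C\kappa$. This completes the proof
of the proposition and of Theorem~\ref{t=small}.
\end{pf}

\section{Discussion}\label{S=discussion}

In the presence of noise, the only feature of the twist that matters is
that it stretches. By Proposition~\ref{p=general}, for fixed $\delta$ the
averaged stationary measures converge to $m$ along any sequence of
area-preserving diffeomorphisms $f_n$ for which $\|T_pf_n\|\to\infty$ in
measure. No invariant circles or bounds on higher derivatives are needed.

Several matters are left open.
\begin{itemize}
\item Theorem~\ref{t=large} gives no information as $\delta\to0$ with
$\eps$ fixed, and so it gives no lower bound for $\Lambda(\eps)$.
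\item Theorem~\ref{t=small} gives an exponentially small upper bound, as
the computations in \cite{LSSW} suggested. Those computations point to the
faster rate $\exp(-c/\eps)$, which we do not prove.
\item The argument of Section~\ref{S=small} controls exponents only. It
does not produce the invariant curves obtained in the proof of
\cite[Theorem~7.6]{LSSW}.
\end{itemize}

\end{document}
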